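\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}

\title{The common ancestor type distribution of a multi-type\\ $\Lambda$-Wright-Fisher process with selection and mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a $\Lambda$-Wright-Fisher population with any finite number of types and fitness classes, we represent the type distribution of the common ancestor as a power series in the type frequencies. The coefficients are the unique non-negative solution of a linear recursion. This extends the two-type theorem of Baake, Lenz and Wakolbinger \cite{BLW}. Their bound on the selection strength is replaced by a weaker bound on the mean load at equilibrium, and mutation may be parent-dependent. For parent-independent mutation we show that the new condition is necessary and sufficient for the boundary value problem to be solvable, critical case included, and that the series representation holds for all parameter values. In the Bolthausen-Sznitman case we sum the series.
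\end{abstract}

\section{Introduction}

In a population of constant size that evolves under random reproduction, selection and mutation, the individuals of the distant future typically descend from a single individual alive today. The law of the type of this \emph{common ancestor}, given today's type frequencies, measures the long-term success of each type. Without mutation it is the vector of fixation probabilities.

For the Wright-Fisher diffusion with two selective classes, this law was found by Fearnhead \cite{Fe} and Taylor \cite{Ta}. It is a power series whose coefficients obey a three-term recursion. Lenz et al.\ \cite{LKBW} identified the coefficients as tail probabilities of the number of lines in a pruned ancestral selection graph. Baake, Lenz and Wakolbinger \cite{BLW} extended the theorem to an arbitrary reproduction measure $\Lambda$, provided that the selective advantage $\sigma$ is less than a constant $\sigma^*$ determined by $\Lambda$. Cordero and M\"ohle \cite{CM} showed that it suffices to have beneficial mutations, or else $\sigma<\sigma^*+\theta$, where $\theta$ is the mutation rate. There are also versions for random environments \cite{CV} and for fittest-type-wins selection \cite{BEH}.

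All these results concern two fitness classes. In that setting the potential ancestors can be ranked so that the first fit one is the true ancestor, and it is enough to count them. With three classes, a selective event may be open to the middle class or closed to it, and counting no longer suffices. For many types, Hummel \cite{Hu} has recently represented fixation probabilities and stationary moments through a Bernstein dual, under a recurrence condition of the form $\sigma<\sigma^*+\theta$. Yuzbashyan, Feigel and Morozov \cite{YFM} expand multi-allele fixation probabilities in powers of the selection coefficients. We know of no multi-class version of the series and recursion for the common ancestor under mutation, even for the diffusion.

The present paper gives such a version and determines its range of validity. The starting point is that the generator has non-negative off-diagonal entries on a family of monomials that leaves out the frequency of the fittest type. This positivity takes over the role of the pruned graph. The tails of the series are then controlled forward in time, by the fate of the fittest type when it is rare. The resulting threshold involves the \emph{mean load at equilibrium} in place of $\sigma$. For two types it is the sufficient condition of \cite{CM}, which we thereby prove to be necessary.

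Several ingredients have precedents. Keeping one real line together with typed virtual lines goes back to \cite{Fe}; see also \cite{SD,EGT}. Following marked descendants forward in time is used in \cite{KB,BEH}. Our equation \eqref{pde} is a time-dependent, multi-type form of the boundary value problem in \cite{Ta}. The meaning of $\sigma^*$ as a logarithmic rate of decay is explained in \cite{CHV}, and averaging a growth rate over the equilibria on the boundary is the method of stochastic persistence theory \cite{Be}.

Section~\ref{sec:model} contains the model and the results. Section~\ref{sec:dual} develops the algebra of the coefficients. The main theorem is proved in Section~\ref{sec:lyap}, and Section~\ref{sec:thr} deals with the parameters at and beyond the threshold.

\section{Model and main results}\label{sec:model}

The set of types is $S=\{0,1,\dots,d\}$, and $\Delta$ is the simplex of probability vectors $x=(x_i)_{i\in S}$, with vertices $e_i$. We use $x_1,\dots,x_d$ as coordinates and write $x_A:=\sum_{i\in A}x_i$ for $A\subset S$. The model has three ingredients:
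\begin{itemize}
\item the \emph{reproduction measure} $\Lambda$, a probability measure on $[0,1]$;
\item the \emph{selective disadvantages} $s_1,\dots,s_d\ge s_0=0$. We put $\sigma:=\max_is_i$ and call $\ell(x):=\sum_is_ix_i$ the \emph{load};
\item the \emph{mutation rates} $u_{ij}=\theta\nu_j+\mu_{ij}$ from type $i$ to type $j$. Here $\theta\ge0$, $\nu\in\Delta$, and $\mu_{ij}\ge0$ vanishes if $i=j$, $i=0$ or $j=0$. We put $u_i:=\sum_ju_{ij}$.
\end{itemize}
Mutation is \emph{parent-independent} if $\mu=0$. The special role of type $0$ in $\mu$ is removed in Corollary~\ref{cor:gen}. The frequency process $X$ has generator
\begin{equation}\label{gen}
\begin{split}
Gg(x)={}&\int_{(0,1]}\sum_{i\in S}x_i\big[g(x+z(e_i-x))-g(x)\big]\frac{\Lambda(dz)}{z^2}
+\frac{\Lambda(\{0\})}2\sum_{i,j=1}^dx_i(\delta_{ij}-x_j)\partial_i\partial_jg(x)\\
&+\sum_{i=1}^d\Big[x_i\big(\ell(x)-s_i-u_i\big)+\sum_{j\in S}x_ju_{ji}\Big]\partial_ig(x).
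\end{split}
\end{equation}
For any mutation rates, the martingale problem for $G$ on $C^2(\Delta)$ is well posed, and its solution is a Feller process whose generator extends $G$ (see \cite[Sec.~2.1]{Hu}). For $d=1$ this is the model of \cite{BLW}. As usual, let
\[
\lambda_{m,k}:=\int_{[0,1]}z^{k-2}(1-z)^{m-k}\Lambda(dz),\qquad
\lambda_m:=\sum_{k=2}^m\binom mk\lambda_{m,k},\qquad
\sigma^*:=\int_{[0,1]}\frac{-\log(1-z)}{z^2}\Lambda(dz),
\]
where $\sigma^*=\infty$ if $\Lambda$ has an atom at $0$ or $1$.

To follow descent, we give some individuals at time $0$ a neutral mark that is inherited and never lost. Let $Y_t(j)$ be the frequency of marked individuals of type $j$, and $|Y_t|:=\sum_jY_t(j)$. Then $(Y,X-Y)$ is a process of the form \eqref{gen} with $2(d+1)$ types. We regard it as a process $(X,Y)$ on $\{(x,y):x\in\Delta,\ 0\le y\le x\}$, with generator $\widehat G$. We write $Y^i$ when the marked individuals are those of initial type $i$, so that $Y^i_0=x_ie_i$. Using $d+1$ marks, all $Y^i$ are defined together and $\sum_i|Y^i_t|=1$.

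\begin{definition}[Common ancestor type distribution]
The \emph{common ancestor type exists} at $x$ if there is an $S$-valued random variable $I$ such that $|Y^i_t|\to\mathbf 1_{\{I=i\}}$ in $\P_x$-probability for every $i$. We then put $h_i(x):=\P_x(I=i)$.
\end{definition}

Thus $h_i(x)$ is the limiting probability that an individual sampled at a late time has an ancestor of type $i$ at time $0$. For $d=1$, $h_0$ is the function $h$ of \cite{BLW}.

If $\theta\nu_0=0$, the face $\{x_0=0\}$ is invariant. In this case let
\[
\bar\sigma:=\max\Big\{\int\ell\,d\pi:\ \pi\text{ is stationary for $X$ and }\pi(x_0=0)=1\Big\}
\]
be the largest mean load of an equilibrium without type $0$. The maximum is attained by compactness.

\begin{assumption}\label{ass}
Either $\theta\nu_0>0$, or $\theta\nu_0=0$ and $\bar\sigma<\sigma^*+\theta$.
\end{assumption}

Since $\bar\sigma\le\sigma$, the assumption holds whenever $\sigma<\sigma^*+\theta$. In particular it always holds if $\sigma^*=\infty$.

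For $n\in\N_0^d$ write $|n|:=\sum_jn_j$ and $x^n:=x_1^{n_1}\cdots x_d^{n_d}$. For $j\ge1$, $e_j$ also denotes the $j$th unit vector of $\N_0^d$. We consider arrays $a=(a_i(n))_{i\in S,\,n\in\N_0^d}$, extended by $0$ to arguments with a negative entry. With
\[
q_i(n):=\lambda_{|n|+1}+s_i+u_i+\sum_{j=1}^dn_j(s_j+u_j),
\]
the \emph{recursion} is, for all $i\in S$ and $n\in\N_0^d$,
\begin{equation}\label{rec}
\begin{split}
q_i(n)a_i(n)={}&\sum_{j=1}^d\sum_{k\ge2}\binom{n_j+\delta_{ij}+k-1}{k}\lambda_{|n|+k,k}\,a_i\big(n+(k-1)e_j\big)+|n|\sum_{j=1}^ds_j\,a_i(n-e_j)\\
&+\sum_{j=1}^d(n_j+1)\Big[\theta\nu_j\,a_i(n+e_j)+\sum_{l=1}^d\mu_{lj}\,a_i(n+e_j-e_l)\Big]+\sum_{j\in S}u_{ij}\,a_j(n).
\end{split}
\end{equation}
It comes with the \emph{normalisation}
\begin{equation}\label{norm}
a_0(0)=1,\qquad a_0(n)=\sum_{j=1}^d\big[a_0(n-e_j)-a_j(n-e_j)\big]\quad(n\ne0)
\end{equation}
and the \emph{boundary condition}
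\begin{equation}\label{bc}
T_k(x):=\sum_{|n|=k}a_0(n)x^n\longrightarrow0\quad(k\to\infty)\qquad\text{for all }x\in\Delta.
\end{equation}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, the system \eqref{rec}--\eqref{bc} has exactly one non-negative solution $a$. The common ancestor type exists at every $x\in\Delta$, and
\begin{equation}\label{series}
h_i(x)=x_i\sum_{n\in\N_0^d}a_i(n)\,x^n,\qquad i\in S.
\end{equation}
If the series are truncated to $|n|<k$, the errors add up over $i$ to $T_k(x)$, and $\sup_xT_k(x)\le Ck^{-\kappa}$ for some $C,\kappa>0$.
\end{theorem}

For parent-independent mutation we can also treat all remaining parameters.

\begin{theorem}\label{thm:sharp}
Let $\mu=0$ and suppose that Assumption~\ref{ass} fails.
\begin{itemize}
\item[a)] The system \eqref{rec}--\eqref{bc} has no non-negative solution.
\item[b)] The common ancestor type exists at every $x$ with $x_0>0$. For these $x$, \eqref{series} holds with a non-negative solution of \eqref{rec} and \eqref{norm} that does not depend on $x$.
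\item[c)] For $x_0>0$ we have $h_j(x)=0$ whenever $\theta\nu_j>0$. If $d=1$, or if $\theta\nu_j>0$ for all $j\ge1$, then $h_0(x)=1$.
\end{itemize}
\end{theorem}

If $x_0=0$ in this situation, type $0$ never appears, and one applies the theorems to the remaining types. So, for $\mu=0$, the common ancestor type exists for all parameters and all initial states. We make no uniqueness claim for the coefficients in b), and we do not know whether Assumption~\ref{ass} is necessary when $\mu\neq0$.

We turn to special cases. For \emph{two types}, put $a_n:=a_0(n)$. Then \eqref{norm} says that $a_0=1$ and $a_1(n)=a_n-a_{n+1}$, and \eqref{bc} says that $a_n\to0$. Since $\lambda_{n+1}=\Lambda(\{1\})+\sum_{k\ge2}\binom{n+k-1}k\lambda_{n+k,k}$ for $n\ge1$, equation \eqref{rec} with $i=0$ becomes
\[
\frac1n\sum_{k\ge2}\binom{n+k-1}{k}\lambda_{n+k,k}(a_n-a_{n+k-1})+\Big(\frac{\Lambda(\{1\})}n+\sigma+\theta\Big)a_n=\sigma a_{n-1}+\theta\nu_1a_{n+1}.
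\]
This is the recursion of \cite[Thm.~2.4]{BLW}. Here $\bar\sigma=\sigma$, so Assumption~\ref{ass} is the condition of \cite[Lemma~2.1]{CM}, and we obtain its converse.

\begin{corollary}[Error threshold]
Let $d=1$ and $0<x_0<1$. Then $h_0(x)=1$ if and only if $\theta\nu_0=0$ and $\sigma\ge\sigma^*+\theta$.
\end{corollary}

Indeed, `if' is Theorem~\ref{thm:sharp}c). Under Assumption~\ref{ass}, $h_0(x)=1$ would force $a_1(\cdot)\equiv0$ and thus $a_n\equiv1$, contrary to \eqref{bc}. For $\theta=0$ the corollary is due to Foucart \cite{Fo} and Griffiths \cite{Gr}. The deterministic counterpart is treated in \cite{BCH}.

A model with \emph{arbitrary mutation rates} is obtained by calling its types $1,\dots,d$, adding a type $0$ that is absent, and taking $\theta=0$. Theorem~\ref{thm:main} on the face $\{x_0=0\}$ gives the following.

\begin{corollary}[General mutation]\label{cor:gen}
Consider types $1,\dots,d$ with $\min_is_i=0$ and arbitrary mutation rates $\mu_{ij}$. Suppose that every stationary distribution has mean load less than $\sigma^*$, as is the case if $\sigma<\sigma^*$. Then the common ancestor type exists at every initial state. Its law is \eqref{series}, where $a$ is the unique non-negative solution of \eqref{rec}--\eqref{bc} with $\theta=0$.
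\end{corollary}

In the \emph{Bolthausen-Sznitman case} $\Lambda(dz)=dz$, the series can be summed.

\begin{corollary}[Bolthausen-Sznitman case]\label{cor:BS}
Let $\Lambda(dz)=dz$, and let the rates $u_{ij}\ge0$ be arbitrary. The equations
\begin{equation}\label{eq:w}
w_i\log w_i=-s_iw_i+\sum_{j\in S}u_{ij}(w_j-w_i),\qquad i\in S,
\end{equation}
have a unique positive solution, and $h_i(x)=x_iw_i/\sum_jx_jw_j$.
\end{corollary}

For two types this is the geometric law found in \cite[Sec.~3]{CM}. The form of the answer is suggested by the link between this coalescent and Neveu's branching process \cite{BLG}.

\section{Marked monomials and their coefficients}\label{sec:dual}

No assumption on the parameters is needed in this section. For $\alpha=(i,n)$ put $|\alpha|:=|n|+1$, $q(\alpha):=q_i(n)$ and $f_\alpha(x,y):=y_ix^n$. This is the probability that, in an ordered sample of size $|\alpha|$, the first individual is marked and of type $i$, while the others have prescribed non-zero types with counts $n$. Define a non-negative matrix $R$ by the following transitions out of $(i,n)$, adding the weights when targets coincide:
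\begin{itemize}
\item \emph{merger}: to $(i,n-(k-1)e_j)$ with weight $\binom{n_j+\delta_{ij}}k\lambda_{|n|+1,k}$, for $j\ge1$ and $k\ge2$;
\item \emph{selection}: to $(i,n+e_j)$ with weight $(|n|+1)s_j$, for $j\ge1$;
\item \emph{mutation of an unmarked factor}: to $(i,n-e_j)$ with weight $n_j\theta\nu_j$, and to $(i,n-e_j+e_l)$ with weight $n_j\mu_{lj}$, for $j,l\ge1$;
\item \emph{mutation of the marked factor}: to $(j,n)$ with weight $u_{ji}$, for $j\in S$.
\end{itemize}
Then
\begin{equation}\label{GR}
\widehat Gf_\alpha=\sum_\beta R(\alpha,\beta)f_\beta-q(\alpha)f_\alpha .
\end{equation}
To see this, note that any $k\ge2$ given members of the sample are the offspring in one reproduction event at rate $\lambda_{|\alpha|,k}$. This is compatible with the prescribed types only if these $k$ types agree, and then $k-1$ factors $x_j$ drop out. The remaining terms follow by the product rule, since the drifts of $x_j$ ($j\ge1$) and $y_i$ are
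\[
x_j(\ell-s_j-u_j)+\theta\nu_j+\sum_{l\ge1}x_l\mu_{lj}\qquad\text{and}\qquad y_i(\ell-s_i-u_i)+\sum_{j\in S}y_ju_{ji}.
\]
No factor $x_0$ is created, because $s_0=0$ and $\mu_{0j}=0$. Viewing $a$ as a row vector and $q$ as a diagonal matrix, \eqref{rec} reads $aR=aq$.

Let $P_t:=\sum_{k\ge0}P^{(k)}_t$ be the minimal semigroup of $R-q$, where $P_t^{(0)}:=e^{-qt}$ and
\[
P^{(k+1)}_t:=\int_0^te^{-q(t-r)}RP^{(k)}_r\,dr=\int_0^tP^{(k)}_rRe^{-q(t-r)}\,dr .
\]
The matrices $P_t$ are non-negative, but in general not stochastic.

\begin{lemma}\label{lem:dual}
\begin{itemize}
\item[a)] $\E_{x,y}[f_\alpha(X_t,Y_t)]=\sum_\beta P_t(\alpha,\beta)f_\beta(x,y)$.
\item[b)] For every $t_0$ there is $\rho_0>1$ such that, for each $\alpha$, the sum $\sum_\beta P_t(\alpha,\beta)\rho_0^{|\beta|}f_\beta(x,y)$ is bounded uniformly in $t\le t_0$ and $(x,y)$.
\item[c)] Let $a\ge0$. If $aR=aq$, then $aP_t\le a$. If $aP_t=a$ for all $t$, then $aR=aq$.
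\end{itemize}
\end{lemma}

\begin{proof}
Fix $(x,y)$ and let $F_t(\alpha)$ be the left side of a). The rows of $R$ have finite support, and $F'=(R-q)F$ by \eqref{GR}. Let $\rho$ solve $\rho'=\sigma\rho(\rho-1)$, with $\rho(0)=\rho_0>1$ so close to $1$ that $\rho$ is finite on $[0,t_0]$. Put $U_t(\alpha):=\rho(t)^{|\alpha|}F_t(\alpha)$. Only selection increases $|\alpha|$. It does so by one, and it contributes $|\alpha|\ell f_\alpha\le\sigma|\alpha|f_\alpha$ to \eqref{GR}. Hence
\[
(R-q)U(\alpha)\le\rho^{|\alpha|}\big[(R-q)F(\alpha)+(\rho-1)\sigma|\alpha|F(\alpha)\big]=U'(\alpha).
\]
Iterating the integrated form of this inequality gives $P_tU_0\le U_t$, which proves b). In the same way $P_tF_0\le F_t$.

The difference $D_t:=F_t-P_tF_0$ satisfies $D'=(R-q)D$, $D_0=0$ and $0\le D\le F$. So $\rho_0^{-k}U-D$ is a supersolution on the finite set $\{|\alpha|\le k\}$, and it is non-negative at time $0$ and on $\{|\alpha|=k+1\}$. As $R\ge0$, it stays non-negative. Letting $k\to\infty$ gives $D=0$, which is a).

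If $aR=aq$, the second formula for $P^{(k+1)}$ gives by induction
\[
a\sum_{j\le k}P_t^{(j)}\le ae^{-qt}+\int_0^taqe^{-q(t-r)}dr=a .
\]
If $aP_t=a$ for all $t$, the same formula gives $a=ae^{-qt}+aR\int_0^te^{-qr}dr$, and hence $aR=aq$.
\end{proof}

For $a\ge0$ define $H^a(x,y):=\sum_{i,n}a_i(n)y_ix^n$. Comparing coefficients shows that \eqref{norm} is the power series identity $H^a(x,x)=1$, with $x_0=1-x_1-\dots-x_d$. Suppose that it holds. By induction, $a_i(n)\le d^{|n|+1}$. Multiplying \eqref{norm} by $x^n$ and summing over $|n|=k+1$ gives
\begin{equation}\label{tails}
T_k(x)-T_{k+1}(x)=\sum_{|n|=k}\sum_{i\in S}a_i(n)x_ix^n\ge x_0T_k(x).
\end{equation}
So $T_k$ decreases in $k$, $T_k(x)\le(1-x_0)^k$, and $H^a(x,x)=1-\lim_kT_k(x)$. The terms of $H^a(x,y)$ with $|n|\ge k$ add up to at most $T_k(x)$. Therefore
\begin{equation}\label{small}
H^a(x,y)\le T_k(x)+C_k|y|,
\end{equation}
where $C_k$ depends only on $k$ and $d$.

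The coefficients for a finite horizon are $a_i^t(n):=\sum_{j\in S}P_t((j,0),(i,n))$. Put
\[
v^t_i(x):=\sum_na_i^t(n)x^n,\qquad h_i^t(x):=x_iv_i^t(x),\qquad H^t:=H^{a^t}.
\]
By Lemma~\ref{lem:dual}a), $H^t(x,y)=\E_{x,y}|Y_t|$ and $h^t_i(x)=\E_x|Y^i_t|$. Taking $y=x$ shows that $a^t$ satisfies \eqref{norm}. We write $T^t_k$ for its tails.

\begin{lemma}\label{lem:pde}
The functions $v^t_i$ are smooth on $\Delta$, and $v_j^t(x)\le1/(x_0+x_j)$ for $j\ge1$. For $i=0$, and for all $i$ if $\mu=0$,
\begin{equation}\label{pde}
\partial_th_i^t=Gh_i^t+\theta x_i\sum_{j\in S}\nu_jv_j^t-\theta\nu_iv^t_i .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:dual}b) with both arguments equal to $(1-\delta)x+\delta e_i$, where $\delta>0$ and $\rho_1:=(1-\delta)\rho_0>1$. This bounds $\sum_na_i^t(n)\rho_1^{|n|}x^n$ uniformly in $x\in\Delta$ and $t\le t_0$. So the series $v^t_i$ and their derivatives converge uniformly on $[0,t_0]\times\Delta$.

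Moving the mass $x_0$ to type $j$ can only increase $v^t_j$. Since $h_j^t\le1$ at the new point, the stated bound follows.

As $H^t$ is smooth, $\partial_tH^t=\widehat GH^t$. Evaluate this at $y=x_ie_i$. Reproduction and selection preserve the relation $y=x_ie_i$, so they contribute the same to $\widehat GH^t$ and to $Gh_i^t$. The mutational drift of $x$ acts on the factor $v_i^t$ in the same way in both. The mutational drift of $y$ contributes $\theta x_i\sum_j\nu_jv^t_j-\theta x_iv^t_i$ to $\widehat GH^t$, whereas that of the factor $x_i$ contributes $\theta(\nu_i-x_i)v_i^t$ to $Gh_i^t$. The difference is the term in \eqref{pde}.
\end{proof}

The next lemma reduces both theorems to the long-term behaviour of $Y$.

\begin{lemma}\label{lem:limit}
\begin{itemize}
\item[a)] Suppose that all $h^t_i(x)$ converge as $t\to\infty$ whenever $x_0>0$. Then $a^t$ converges entrywise to a non-negative solution $a$ of \eqref{norm}, and the limits are given by \eqref{series} for $x_0>0$. If, for some interior point $x$ and every $t$, $\lim_kT_k(X_t)=0$ holds $\P_x$-a.s., then $a$ solves \eqref{rec}.
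\item[b)] Let $a\ge0$ solve \eqref{rec}--\eqref{bc}. If the common ancestor type exists at $x$, then $h_i(x)=H^a(x,x_ie_i)$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The entries of $a^t$ are bounded in $t$. Any subsequential limit $a$ satisfies \eqref{norm}. Since $T_k^t(x)\le(1-x_0)^k$, it represents $\lim_th^t_i(x)$ for $x_0>0$. This determines $a$, so $a^t\to a$. Fatou's lemma applied to $a^{r+t}=a^rP_t$ gives $aP_t\le a$. At the given point $x$,
\[
\sum_\beta(aP_t)(\beta)f_\beta(x,x)=\E_x[H^a(X_t,X_t)]=1=\sum_\beta a(\beta)f_\beta(x,x),
\]
and all $f_\beta(x,x)$ are positive. Hence $aP_t=a$, and Lemma~\ref{lem:dual}c) applies.

b) By Dini's theorem, $\|T_k\|_\infty\to0$. By \eqref{small},
\[
H^a(x,y)=1-H^a(x,x-y)\ge1-\|T_k\|_\infty-C_k(1-|y|).
\]
Together with $aP_t\le a$ this gives $H^a(x,x_ie_i)\ge\liminf_t\E_x[H^a(X_t,Y_t^i)]\ge h_i(x)$. Both ends sum to $1$ over $i$, so equality holds.
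\end{proof}

\section{An application of Lyapunov functions}\label{sec:lyap}

The main step towards Theorem~\ref{thm:main} is a bound on $T^t_k$ that is uniform in $t$. We obtain it by showing that a rare type $0$ leaves few descendants, whatever the horizon. From now on, $C$ denotes constants that may change from line to line and do not depend on $t$ or $x$.

\subsection{Frequencies near the boundary}

On functions of a total frequency $p$, such as $x_A$ or $|y|$, the reproduction part of the generator acts as
\[
G_\Lambda g(p)=\tfrac12\Lambda(\{0\})p(1-p)g''(p)+\int_{(0,1]}\big[pg(p+z(1-p))+(1-p)g(p-zp)-g(p)\big]\frac{\Lambda(dz)}{z^2}.
\]
It is non-positive on concave functions. The selective drift of $p$ is at most $\sigma p(1-p)$.

\begin{lemma}\label{lem:elem}
\begin{itemize}
\item[a)] If the drift of $p$ is at most $\sigma p(1-p)-\theta'p$, then for $K>0$ the generator applied to $e^{-Kp}$ is at least
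$Kpe^{-Kp}\big[(1-p)(Kp/2-\sigma)+\theta'\big]$.
\item[b)] If $\theta\nu_j>0$, then $\sup_x\E_x\int_0^1X_r(j)^{-\kappa}dr<\infty$ for all sufficiently small $\kappa>0$.
\end{itemize}
\end{lemma}

\begin{proof}
a) We have $pe^{-Kz(1-p)}+(1-p)e^{Kzp}-1\ge(1-p)(Kzp)^2/2$. Hence $G_\Lambda e^{-Kp}\ge\frac12K^2p^2(1-p)e^{-Kp}$, and it remains to add the drift.

b) Let $p=x_j$ and $g(p)=(p+\varepsilon)^{1-\kappa}$ with $\varepsilon,\kappa\in(0,1)$. On $[p/2,1]$ we have $|g''|\le4\kappa(p+\varepsilon)^{-1-\kappa}$. By Taylor's formula, the diffusion and the jumps with $z\le1/2$ contribute at least $-2\kappa(p+\varepsilon)^{-\kappa}$ to $G_\Lambda g$. The other jumps have rate at most $4$, and the drift of $p$ is at least $\theta\nu_j-Cp$. So
\[
Gg\ge\big[(1-\kappa)\theta\nu_j-2\kappa\big](p+\varepsilon)^{-\kappa}-C,
\]
uniformly in $\varepsilon$. Apply Dynkin's formula and let $\varepsilon\downarrow0$.
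\end{proof}

\begin{lemma}\label{lem:ext}
Let $A\subsetneq S$ contain $0$, and let $u_{ij}=0$ for all $i\in S$, $j\in A$. Suppose that every stationary distribution on $\{x_A=0\}$ has mean load less than $\sigma^*+\theta$. Then there are $\kappa,\eta\in(0,1)$ and $c>0$ such that, with $\tau:=\inf\{t:X_t(A)>\eta\}$,
\begin{equation}\label{ext}
\E_x\big[X_{t\wedge\tau}(A)^\kappa e^{c(t\wedge\tau)}\big]\le Cx_A^\kappa\qquad\text{for all }t\ge0,\ x\in\Delta.
\end{equation}
In particular, $\P_x(\tau<\infty)\le Cx_A^\kappa$ and $\E_x[X_t(A)^\kappa;\,t<\tau]\le Cx_A^\kappa e^{-ct}$.
\end{lemma}

\begin{proof}
Let $m$ be the largest of these mean loads. Choose $\varepsilon>0$ and a finite $M<\sigma^*$ with $m+3\varepsilon\le M+\theta$.

We first control the load. The face $\{x_A=0\}$ is compact and invariant, and weak limits of mean occupation measures over growing time intervals are stationary. So there is $t_0$ such that $\E_x\int_0^{t_0}\ell(X_r)dr<(m+\varepsilon)t_0$ on this face. By the Feller property, the inequality persists on $\{x_A\le\eta_1\}$ for some $\eta_1>0$. For $\eta\le\eta_1$ put
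\[
\xi_k:=\mathbf 1_{\{\tau>kt_0\}}\int_{kt_0}^{(k+1)t_0}\big(\ell(X_r)-m-2\varepsilon\big)dr .
\]
Then $|\xi_k|\le L:=(\sigma+2\varepsilon)t_0$, and $\E[\xi_k\mid\mathcal F_{kt_0}]\le-\varepsilon t_0$ on $\{\tau>kt_0\}$. Since $e^v\le1+v+v^2$ for $|v|\le1$, we get $\E[e^{\beta\xi_k}\mid\mathcal F_{kt_0}]\le1$ for $0<\beta\le\min(1/L,\varepsilon t_0/L^2)$. Therefore
\begin{equation}\label{expo}
\E_x\exp\Big(\beta\int_0^{t\wedge\tau}\big(\ell(X_r)-m-2\varepsilon\big)dr\Big)\le e^{\beta L}.
\end{equation}

Next we consider reproduction. For $\beta\in(0,1)$, the integrand in $G_\Lambda p^\beta$ is non-positive. By Fatou's lemma,
\[
\limsup_{p\downarrow0}\frac{G_\Lambda p^\beta}{\beta p^\beta}\le-\int_{(0,1]}\frac{1-(1-z)^\beta}\beta\,\frac{\Lambda(dz)}{z^2},
\]
and the left side is $-\infty$ if $\Lambda(\{0\})>0$. If $\Lambda(\{0\})=0$, the integral increases to $\sigma^*$ as $\beta\downarrow0$. So we can fix $\beta$ satisfying \eqref{expo}, and then $\eta\le\eta_1$, such that $G_\Lambda p^\beta\le-\beta Mp^\beta$ on $(0,\eta]$. The drift of $x_A$ is at most $x_A(\ell-\theta)$. Thus $Gx_A^\beta\le\beta(\ell-m-3\varepsilon)x_A^\beta$ for $0<x_A\le\eta$, and
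\begin{equation}\label{super}
\E_x\Big[X_{t\wedge\tau}(A)^\beta\exp\Big(-\beta\int_0^{t\wedge\tau}\big(\ell(X_r)-m-3\varepsilon\big)dr\Big)\Big]\le x_A^\beta .
\end{equation}
Here one first stops when $X(A)\le1/k$ and then uses Fatou's lemma; if these stopping times have a finite limit, $X(A)$ vanishes from then on. The Cauchy-Schwarz inequality, \eqref{expo} and \eqref{super} give \eqref{ext} with $\kappa=\beta/2$ and $c=\beta\varepsilon/2$.
\end{proof}

\subsection{A uniform bound on the tails}

\begin{proposition}\label{prop:tight}
Under Assumption~\ref{ass} there is $\kappa>0$ such that, for all $t$, $x$ and $k$,
\[
h_0^t(x)\le Cx_0^\kappa\qquad\text{and}\qquad T^t_k(x)\le C(k+1)^{-\kappa}.
\]
\end{proposition}

\begin{proof}
Suppose first that $\theta\nu_0>0$. By Lemma~\ref{lem:pde}, for $x_0>0$,
\[
\partial_th_0^t\le Gh_0^t+\theta-\theta\nu_0\frac{1-x_0}{x_0}h^t_0 .
\]
Let $g(x):=K\sqrt{x_0+\varepsilon}$ with $K\ge2$ and $\varepsilon>0$. Concavity gives $Gg\le\frac\sigma2g+\theta\nu_0\frac{1-x_0}{2(x_0+\varepsilon)}g$. Assume that $h_0^t-g$ has a positive maximum over $[0,t_0]\times\Delta$ at $(t,x)$. Then $t>0$, $x_0>0$ and $g(x)<1$, so $x_0+\varepsilon<K^{-2}$. At this point $Gh_0^t\le Gg$ by the maximum principle, and therefore
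\[
0\le\partial_th_0^t\le\frac\sigma2+\theta-\theta\nu_0\frac{(1-x_0)K}{2\sqrt{x_0+\varepsilon}}\le\frac\sigma2+\theta-\frac{\theta\nu_0K^2}4 .
\]
This is false for large $K$, independently of $\varepsilon$ and $t_0$. Hence $h_0^t(x)\le K\sqrt{x_0}$.

Now let $\theta\nu_0=0$, and use Lemma~\ref{lem:ext} with $A=\{0\}$. By Jensen's inequality we may decrease $\kappa$ and $c$, so that Lemma~\ref{lem:elem}b) applies to all $j$ with $\theta\nu_j>0$. Apply Dynkin's formula to $h_0^{t-r}(X_r)$ up to time $t\wedge\tau$. By Lemma~\ref{lem:pde}, and because $x_0v^t_j(x)\le\min(1,x_0/x_j)$,
\[
h_0^t(x)\le\P_x(\tau\le t)+\E_x[X_t(0);\,t<\tau]+\sum_{j:\,\theta\nu_j>0}\theta\nu_j\,\E_x\int_0^\tau X_r(0)^{\kappa/2}X_r(j)^{-\kappa/2}dr .
\]
The first two terms are at most $Cx_0^\kappa$. By Cauchy-Schwarz and the two lemmas, the time interval $[k,k+1]$ contributes at most $C(x_0^\kappa e^{-ck})^{1/2}$ to the last term. Summing over $k$ gives the first claim, with exponent $\kappa/2$.

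Finally, let $x_0=0$ and $\varepsilon=1/(k+1)$. Since $T_l^t$ is homogeneous of degree $l$ and decreasing in $l$,
\[
h_0^t\big((1-\varepsilon)x+\varepsilon e_0\big)=\varepsilon\sum_{l\ge0}(1-\varepsilon)^lT^t_l(x)\ge\big(1-(1-\varepsilon)^{k+1}\big)T^t_k(x)\ge\tfrac12T_k^t(x).
\]
This proves the second claim for $x_0=0$, and homogeneity extends it to $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon>0$. By Proposition~\ref{prop:tight} and \eqref{small}, there is $\delta\in(0,1/2)$ such that $H^t(x,y)\le\varepsilon$ for all $t$ whenever $|y|\le\delta$. Exchanging marked and unmarked individuals, $H^t(x,y)\ge1-\varepsilon$ whenever $|y|\ge1-\delta$.

Let $\zeta$ be the exit time of $|Y|$ from $(\delta,1-\delta)$. By Lemma~\ref{lem:elem}a) with $\theta'=0$ and $K$ large, $\widehat Ge^{-K|y|}$ is bounded below by a positive constant on this interval. So $\zeta$ has finite mean. With $J:=\mathbf 1_{\{|Y_\zeta|\ge1-\delta\}}$, the strong Markov property gives
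\[
\E\big|\,|Y_t|-J\,\big|\le\varepsilon+\P(\zeta>t).
\]
As $\varepsilon$ was arbitrary, $|Y_t|$ is Cauchy in $L^1$ and its limit is $\{0,1\}$-valued. Since $\sum_i|Y^i_t|=1$, the common ancestor type exists at every $x$.

Lemma~\ref{lem:limit}a) now provides $a=\lim_ta^t$. This array inherits the bound $T_k\le C(k+1)^{-\kappa}$, so it solves \eqref{bc} and \eqref{rec} as well as \eqref{norm}. By Lemma~\ref{lem:limit}b), every non-negative solution of \eqref{rec}--\eqref{bc} satisfies \eqref{series} on all of $\Delta$. This proves the representation. It also proves uniqueness, because a power series determines its coefficients. The formula for the truncation error follows from \eqref{tails}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BS}]
Consider $\Phi_i(w):=-w_i\log w_i-s_iw_i+\sum_ju_{ij}(w_j-w_i)$ on the cube $[e^{-\sigma},1]^S$. It is non-negative where $w_i=e^{-\sigma}$ and non-positive where $w_i=1$. So $\Phi$ has a zero by the Poincar\'e-Miranda theorem. If $w,w'$ are positive solutions and $i$ maximises $w_i/w_i'$, then
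\[
\log(w_i/w_i')=\sum_ju_{ij}(w_j/w_i-w'_j/w'_i)\le0 .
\]
By symmetry, $w=w'$.

Put $\bar w:=\sum_ix_iw_i$, $F(x,y):=\sum_iy_iw_i/\bar w$ and $c_i:=y_i-Fx_i$, so that $\sum_ic_iw_i=0$. The reproduction part of $\widehat GF$ is
\[
\int_0^1\sum_i\frac{c_iw_i}{(1-z)\bar w+zw_i}\frac{dz}z
=\sum_ic_iw_i\int_0^1\Big[\frac1{(1-z)\bar w+zw_i}-\frac1{\bar w}\Big]\frac{dz}z=-\frac1{\bar w}\sum_ic_iw_i\log w_i .
\]
Adding the drift gives $\widehat GF=\sum_ic_i\Phi_i(w)/\bar w=0$. Since $\sigma^*=\infty$, the common ancestor type exists by Corollary~\ref{cor:gen}. As $F\le C|y|$ and $1-F\le C(1-|y|)$, the bounded martingale $F(X_t,Y^i_t)$ converges to $\mathbf 1_{\{I=i\}}$. Taking expectations gives the formula.
\end{proof}

\section{The threshold for parent-independent mutation}\label{sec:thr}

In this section $\mu=0$ and $\theta\nu_0=0$. Put $B:=\{j:\theta\nu_j>0\}$ and $A:=S\setminus B$. At the threshold, $\log X(0)$ has no drift on average, and the estimates of Section~\ref{sec:lyap} are too coarse. We therefore remove the fluctuations of the load exactly, by solving a Poisson equation on the face $\Delta_B:=\{x_A=0\}$.

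\subsection{The load at equilibrium}

Let $\theta>0$, and choose $b\in B$ with $s_b$ minimal. On $\Delta_B$ we use the coordinates $x_j$, $j\in B':=B\setminus\{b\}$.

\begin{lemma}\label{lem:poisson}
All stationary distributions on $\Delta_B$ have the same mean load $\sigma_B$. There is a continuous function $\chi$ on $\Delta_B$, smooth on $\{x_b>0\}$, such that on the latter set
\[
G\chi=\sigma_B-\ell,\qquad0\le\sum_{j\in B'}x_j\partial_j\chi\le\|\chi\|_\infty/x_b .
\]
\end{lemma}

\begin{proof}
On $\Delta_B$ we have a model of the same kind, with $b$ in the role of $0$ and disadvantages $s_j-s_b$. The analogue of \eqref{GR} holds for the unmarked monomials $x^n$, $n\in\N_0^{B'}$: omit the marked factor and replace $|n|+1$ by $|n|$. The diagonal term is then $q(n)=\lambda_{|n|}+\sum_jn_j(s_j-s_b+\theta)$. Parts a) and b) of Lemma~\ref{lem:dual} hold with the same proof. With $P_t$ denoting the corresponding semigroup,
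\[
\varphi_t(x):=\E_x[\ell(X_t)]-\E_{e_b}[\ell(X_t)]=\sum_{j\in B'}(s_j-s_b)\sum_{n\ne0}P_t(e_j,n)x^n .
\]
Switching off the mutations to type $b$ leaves $R$ unchanged and reduces $q(n)$ by $\theta\nu_b|n|$. Let $P'_t$ be the semigroup of this modified model. No transition leaves $n=0$, so the expansion defining $P_t$ gives $P_t(e_j,n)\le e^{-\theta\nu_bt}P'_t(e_j,n)$ for $n\ne0$. Lemma~\ref{lem:dual}a) for the modified model then yields
\[
0\le\varphi_t\le\sigma e^{-\theta\nu_bt}.
\]
Integrating against a stationary distribution shows that $\E_x[\ell(X_t)]$ converges, uniformly in $x$, to its mean load. This mean load is therefore unique.

The functions $\chi_t:=\int_0^t\varphi_r\,dr$ are smooth on $\Delta_B$ and satisfy $G\chi_t(x)=\E_x[\ell(X_t)]-\ell(x)$. They converge uniformly to a power series $\chi$ with non-negative coefficients, and their derivatives converge locally uniformly on $\{x_b>0\}$. Hence $G\chi=\sigma_B-\ell$ there. Finally, $\rho\mapsto\chi((\rho x_j)_{j\in B'})$ is non-negative, increasing and convex on $[0,1/(1-x_b)]$. So its derivative at $\rho=1$ lies between $0$ and $\|\chi\|_\infty/x_b$.
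\end{proof}

\begin{lemma}\label{lem:equiv}
Assumption~\ref{ass} holds if and only if $\sigma_B<\sigma^*+\theta$.
\end{lemma}

\begin{proof}
Clearly $\sigma_B\le\bar\sigma$. Suppose that $\sigma_B<\sigma^*+\theta$, and let $\pi$ be stationary. It suffices to show that $\pi(\Delta_B)=1$. By Lemma~\ref{lem:ext} there is $\eta'>0$ such that $\int_0^\infty X_t(A)dt<\infty$ with $\P_x$-probability at least $1/2$ whenever $x_A\le\eta'$. Under $\P_\pi$, Poincar\'e's recurrence theorem shows that this integral is a.s.\ infinite on $\{X_0(A)>0\}$. Hence $\pi(0<x_A\le\eta')=0$.

By Lemma~\ref{lem:elem}a) with $\theta'=\theta$ and $K$ large, $Ge^{-Kx_A}$ is positive on $\{x_A>\eta'\}$. It vanishes on $\Delta_B$, and its $\pi$-integral is zero. Thus $\pi(x_A>0)=0$.
\end{proof}

\subsection{At and beyond the threshold}

Suppose from now on that Assumption~\ref{ass} fails. Then $\sigma^*<\infty$, so $\Lambda$ has no atoms at $0$ and $1$, and $\int z^{-1}\Lambda(dz)<\infty$. The process $X$ has finite variation, and $G$ consists of a drift and a jump term. A jump multiplies each frequency by at least $1-z$. Therefore
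\begin{equation}\label{log}
G\log x_0\ge\ell(x)-\theta-\sigma^* .
\end{equation}
On $\{x_0\ge1/k\}$ the jumps of $\log x_0$ are bounded by a multiple of $|\log(1-z)|$. So Dynkin's formula applies up to $\zeta_k:=\inf\{t:X_t(0)\le1/k\}$, and it gives $\P_x(\zeta_k\le t)\log k\le|\log x_0|+(\theta+\sigma^*)t$. Hence $\zeta_k\to\infty$ a.s., and $X_t(0)>0$ for all $t$, if $x_0>0$.

\begin{lemma}\label{lem:persist}
Let $x_0>0$. Then $\int_0^\infty X_t(A)dt=\infty$ a.s. If $\theta=0$ and $x$ is concentrated on $\{0,j\}$ with $s_j=\sigma$, then $\int_0^\infty X_t(0)dt=\infty$ a.s.
\end{lemma}

\begin{proof}
The first claim is trivial for $\theta=0$, so let $\theta>0$. Define $\hat x\in\Delta_B$ by $\hat x_b:=x_b+x_A$ and $\hat x_j:=x_j$ for $j\in B'$. Reproduction and mutation commute with this projection, and $|\ell(x)-\ell(\hat x)|\le\sigma x_A$. By Lemma~\ref{lem:poisson},
\begin{equation}\label{chi}
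G[\chi(\hat x)]=(G\chi)(\hat x)+\big(\ell(x)-\ell(\hat x)\big)\sum_{j\in B'}x_j\partial_j\chi(\hat x)\ge\sigma_B-\ell(x)-C\frac{x_A}{\hat x_b}.
\end{equation}

To absorb the last term we use $\psi(x):=x_A\log\hat x_b$, which is bounded because $x_A\le\hat x_b$. A jump decreases $\log\hat x_b$ by at most $|\log(1-z)|$ and preserves the mean of $x_A$. So the jumps contribute at least $-\sigma^*x_A$ to $G\psi$. The drift of $x_A$ is at most $Cx_A$ in absolute value, and that of $\hat x_b$ is at least $\theta\nu_b-C\hat x_b$. Consequently
\begin{equation}\label{psi}
G\psi\ge x_A\Big(\frac{\theta\nu_b}{\hat x_b}-C|\log\hat x_b|-C\Big)\ge x_A\Big(\frac{\theta\nu_b}{2\hat x_b}-C\Big).
\end{equation}
Put $V(x):=\log x_0+\chi(\hat x)+K\psi(x)$. For large $K$, \eqref{log}--\eqref{psi} and Lemma~\ref{lem:equiv} give
\[
GV\ge\sigma_B-\theta-\sigma^*-Cx_A\ge-Cx_A .
\]
The function $V$ is smooth on $\{x_0>0\}$ and differs from $\log x_0$ by a bounded function. Localising with $\zeta_k$, we see that $V(X_t)+C\int_0^tX_r(A)dr$ is a local submartingale. If we stop it when the integral reaches a given level, it is bounded above and so has a finite limit a.s. Thus, on $\{\int_0^\infty X_t(A)dt<\infty\}$, the process $V(X_t)$ has a finite limit. But then $X_t(0)\le X_t(A)$ is eventually bounded away from $0$. So this event has probability zero.

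For the second claim, $\sigma\ge\bar\sigma\ge\sigma^*$ and \eqref{log} give $G\log x_0\ge-\sigma x_0$ on the edge in question. The same argument applies with $V=\log x_0$ and $\{0\}$ in place of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $x_0>0$, and put $Z_t(i):=X_t(i)/X_t(A)$ for $i\in A$.

\emph{Step 1: $Z$ converges to a vertex.} Mutation does not change $Z$, and reproduction preserves its mean. For $A'\subset A$, the selective drift of $Z(A')$ is $\sum_{i\in A',\,l\in A\setminus A'}Z(i)Z(l)(s_l-s_i)$. Order $A$ by increasing $s_i$. For each initial segment $A'$, the process $Z(A')$ is then a bounded submartingale. So $Z_t$ converges a.s.

Choose $z_0>0$ with $\Lambda([z_0,1))>0$. Reproduction events with $z\ge z_0$ and a parent in $A$ occur at a rate proportional to $X_t(A)$. By Lemma~\ref{lem:persist} and the conditional Borel-Cantelli lemma, there are infinitely many of them. Each moves $Z$ towards a vertex by at least the fraction $z_0$ of the distance. Hence the limit is a vertex $e_I$ with $I\in A$. In the situation of the second claim of Lemma~\ref{lem:persist}, infinitely many of these events have a parent of type $0$, so $I=0$.

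\emph{Step 2: $I$ is the common ancestor type.} For $\theta=0$ this is clear, because $|Y^i_t|=Z_t(i)$. Let $\theta>0$, and write $h^t_{A'}:=\sum_{i\in A'}h_i^t$ and $g^t:=\theta\sum_j\nu_jv_j^t$. By \eqref{pde},
\begin{equation}\label{pdeA}
\partial_th^t_{A'}=Gh^t_{A'}+x_{A'}g^t\qquad\text{for }A'\subset A.
\end{equation}
With $c:=\theta\min_{j\in B}\nu_j$ we have $g^t\ge ch^t_B$. So $h^t_B=1-h_A^t$ satisfies $\partial_th^t_B\le Gh_B^t-cx_Ah^t_B$, and by Lemma~\ref{lem:persist}
\[
h_B^t(x)\le\E_x\exp\Big(-c\int_0^tX_r(A)dr\Big)\longrightarrow0 .
\]
Fix $i\in A$ and $\varepsilon\in(0,1)$, and let $\zeta:=\inf\{t:Z_t(i)<1-\varepsilon\}$. Apply Dynkin's formula and \eqref{pdeA} to $A'=A\setminus\{i\}$ up to time $t\wedge\zeta$, and then to $A$ up to time $t$. Since $X(A')\le\varepsilon X(A)$ before $\zeta$, this gives
\[
h^t_{A'}(x)\le\P_x(\zeta\le t)+\varepsilon\,\E_x\Big[X_t(A)+\int_0^tX_r(A)g^{t-r}(X_r)dr\Big]=\P_x(\zeta\le t)+\varepsilon h_A^t(x).
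\]
Therefore $\limsup_t(1-h_i^t(x))\le\P_x(\zeta<\infty)+\varepsilon$ for every $x$ with $x_0>0$.

No mutation produces type $i$, so $Y^i_r(i)=X_r(i)$, and $\E[|Y_t^i|\mid\mathcal F_r]\ge h_i^{t-r}(X_r)$ for $t\ge r$. With $E_r:=\{Z_r(i)\ge1-\varepsilon\}$ it follows that
\[
\limsup_{t\to\infty}\E_x\big[1-|Y^i_t|;\,E_r\big]\le\varepsilon+\P_x\Big(E_r\cap\big\{\inf_{t\ge r}Z_t(i)<1-\varepsilon\big\}\Big).
\]
As $r\to\infty$, Step 1 shows that $\mathbf 1_{E_r}\to\mathbf 1_{\{I=i\}}$ a.s.\ and that the last probability tends to $0$. Since $\varepsilon$ was arbitrary, $|Y^i_t|\to1$ in probability on $\{I=i\}$. As $\sum_j|Y^j_t|=1$, the claim follows.

\emph{Step 3: conclusion.} Steps 1 and 2 prove c) and the existence statement in b). Since $X_t(0)>0$ a.s.\ and $T_k(x)\le(1-x_0)^k$, the rest of b) follows from Lemma~\ref{lem:limit}a).

For a), note that there are points $x$ with arbitrarily small $x_0>0$ and $h_0(x)=1$. If $\theta>0$, take $x$ concentrated on $\{0\}\cup B$. If $\theta=0$, take $x$ on the edge in Lemma~\ref{lem:persist}. A non-negative solution of \eqref{rec}--\eqref{bc} would, by Lemma~\ref{lem:limit}b) and \eqref{small}, satisfy $1\le\|T_k\|_\infty+C_kx_0$ at all these points. This is impossible, because $\|T_k\|_\infty\to0$ by Dini's theorem.
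\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BCH} Baake, E., Cordero, F. and Hummel, S.: A probabilistic view on the deterministic mutation-selection equation: dynamics, equilibria, and ancestry via individual lines of descent. \emph{J. Math. Biol.} \textbf{77} (2018).
\bibitem{BEH} Baake, E., Esercito, L. and Hummel, S.: Lines of descent in a Moran model with frequency-dependent selection and mutation. \emph{Stochastic Process. Appl.} \textbf{160} (2023).
\bibitem{BLW} Baake, E., Lenz, U. and Wakolbinger, A.: The common ancestor type distribution of a $\Lambda$-Wright-Fisher process with selection and mutation. \emph{Electron. Commun. Probab.} \textbf{21} (2016), no.~59.
\bibitem{Be} Bena\"im, M.: Stochastic persistence. arXiv:1806.08450.
\bibitem{BLG} Bertoin, J. and Le Gall, J.-F.: The Bolthausen-Sznitman coalescent and the genealogy of continuous-state branching processes. \emph{Probab. Theory Related Fields} \textbf{117} (2000).
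\bibitem{CHV} Cordero, F., Hummel, S. and V\'echambre, G.: $\Lambda$-Wright-Fisher processes with general selection and opposing environmental effects: fixation and coexistence. \emph{Ann. Appl. Probab.} \textbf{35} (2025).
\bibitem{CM} Cordero, F. and M\"ohle, M.: On the stationary distribution of the block counting process for population models with mutation and selection. \emph{J. Math. Anal. Appl.} \textbf{474} (2019); arXiv:1805.04371.
\bibitem{CV} Cordero, F. and V\'echambre, G.: Moran models and Wright-Fisher diffusions with selection and mutation in a one-sided random environment. \emph{Adv. Appl. Probab.} \textbf{55} (2023).
\bibitem{EGT} Etheridge, A.M., Griffiths, R.C. and Taylor, J.E.: A coalescent dual process in a Moran model with genic selection, and the lambda coalescent limit. \emph{Theor. Popul. Biol.} \textbf{78} (2010).
\bibitem{Fe} Fearnhead, P.: The common ancestor at a nonneutral locus. \emph{J. Appl. Probab.} \textbf{39} (2002), 38--54.
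\bibitem{Fo} Foucart, C.: The impact of selection in the $\Lambda$-Wright-Fisher model. \emph{Electron. Commun. Probab.} \textbf{18} (2013).
\bibitem{Gr} Griffiths, R.C.: The $\Lambda$-Fleming-Viot process and a connection with Wright-Fisher diffusion. \emph{Adv. Appl. Probab.} \textbf{46} (2014).
\bibitem{Hu} Hummel, S.: Multi-type $\Lambda$-Wright-Fisher processes with polynomial drift: Bernstein duality, long-term behaviour, and simulation of moments. arXiv:2610.14831.
\bibitem{KB} Kluth, S. and Baake, E.: The Moran model with selection: fixation probabilities, ancestral lines, and an alternative particle representation. \emph{Theor. Popul. Biol.} \textbf{90} (2013).
\bibitem{LKBW} Lenz, U., Kluth, S., Baake, E. and Wakolbinger, A.: Looking down in the ancestral selection graph: a probabilistic approach to the common ancestor type distribution. \emph{Theor. Popul. Biol.} \textbf{103} (2015), 27--37.
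\bibitem{SD} Stephens, M. and Donnelly, P.: Ancestral inference in population genetics models with selection. \emph{Aust. N. Z. J. Stat.} \textbf{45} (2003), 395--430.
\bibitem{Ta} Taylor, J.E.: The common ancestor process for a Wright-Fisher diffusion. \emph{Electron. J. Probab.} \textbf{12} (2007), 808--847.
\bibitem{YFM} Yuzbashyan, E.A., Feigel, A. and Morozov, A.V.: Fluctuation theorems and exact multi-allele fixation probabilities. arXiv:2610.04090.
\end{thebibliography}

\end{document}
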